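\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[margin=1cm]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}


\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\newcommand{\R}{\mathcal{R}}
\newcommand{\FF}{\tilde{\mathcal{F}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cat}{\operatorname{Cat}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf\textsc{A short proof of polynomial mixing for edge rotations on planar maps}}
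\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the edge rotation chain on rooted planar maps with $n$ edges or, equivalently, the chain of non-root edge flips on rooted quadrangulations with $n$ faces. Caraceni showed that its spectral gap lies between constant multiples of $n^{-11/2}$ and $n^{-5/4}$. We give a short proof of this result, in which the original system of canonical paths is replaced by one local inequality and a coupling of labelled trees. The proof also improves the lower bound to $n^{-9/2}$, and hence the bound on the mixing time from $O(n^{13/2})$ to $O(n^{11/2})$.
\end{abstract}

\section{Introduction}

The subject of this paper is the speed at which a planar map becomes uniformly distributed when its edges are moved at random, one at a time.

The best known dynamic of this kind is Aldous' walk on triangulations of the $n$-gon \cite{Ald94}, each step of which flips a random diagonal. Its relaxation time is at least of order $n^{3/2}$ \cite{MRS}. A polynomial upper bound was given by McShine and Tetali \cite{MT}, and Alev, Frishberg, Sarantis and Tetali \cite{AFST} have recently obtained $n^2$ up to logarithmic factors. Less is known on the sphere. Budzinski \cite{Bud} proved that flips on triangulations of the sphere need at least of order $n^{5/4}$ steps to mix, and Caraceni and Stauffer \cite{CS20} proved that flips on rooted quadrangulations have a spectral gap of order between $n^{-11/2}$ and $n^{-5/4}$.

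Caraceni \cite{Car20} then introduced the \emph{edge rotation} chain on general rooted maps, in which an end of a random edge slides along a neighbouring edge. She identified it with the flip chain on quadrangulations in which the root edge is never flipped, and proved the same two bounds for its gap. Her lower bound rests on random canonical paths that take one quadrangulation apart and build another on the two sides of a separating face. Constructing these paths and estimating their congestion is the main work of \cite{Car20}. We shall do without them, and prove the following, which contains Theorem~1 of \cite{Car20}.

\begin{theorem}\label{main}
Denote by $\mu_n$ the spectral gap of the edge rotation chain $\R^n$ on rooted planar maps with $n$ edges, and by $\nu_n$ that of the non-root-flipping chain $\FF^n$ on rooted quadrangulations with $n$ faces. Then $\nu_n=\mu_n$, and there are constants $C_1,C_2>0$ such that, for all $n\geq1$,
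$$C_1n^{-5/4}\geq\nu_n\geq C_2n^{-9/2}.$$
Both chains have mixing time $O(n^{11/2})$.
\end{theorem}

The lower bound has two parts. For a quadrangulation $r$ with $n-1$ faces, let $U(r)$ be the set of quadrangulations that yield $r$ when one face is collapsed. The first part says that the mean square oscillation of a function on these sets is at most $O(n^2)$ times its Dirichlet form. This holds because $U(r)$ has diameter $O(n)$, while a flip is needed for at most four values of $r$. The second part involves no flips. We shrink one labelled tree and grow another at the two ends of an edge, and so link two independent uniform quadrangulations through $n+1$ of the sets $U(r)$. This costs a factor $n\cdot n^{3/2}$.

Separating the two parts removes the need for a separating face, for the three phases that carry a face past it, for special paths at the root, and for the case analysis of the congestion. It also accounts for the better exponent. The trees with a prescribed split at the root form a fraction at least of order $n^{-3/2}$ of all trees, whereas the corresponding fraction for quadrangulations, which appears in \cite{Car20}, is $n^{-5/2}$.

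Several ingredients come from earlier work. Proposition~\ref{prop:iso}, the collapse of a face, part (a) of Lemma~\ref{lem:leaf}, and the idea of making a face degenerate and then moving it are from \cite{Car20}. Uniform trees were grown leaf by leaf by Luczak and Winkler \cite{LW}, and the explicit rule in Lemma~\ref{lem:growth} is from \cite{CS20}. Shrinking one tree while growing another goes back to Bravyi, Caha, Movassagh, Nagaj and Shor \cite{BCMNS}; see also \cite{MS,CS20}. The upper bound follows the strategy of \cite{Bud,CS20}, with a test function that shortens the computation. We prove everything that we take from these papers. Apart from textbook facts, we quote only the bijections of Tutte and of Cori, Vauquelin and Schaeffer and, for the upper bound, the convergence of the distance profile of a random quadrangulation.

Sections~\ref{sec:flips} and~\ref{sec:rotations} define the two chains and show that they are isomorphic. Section~\ref{sec:growth} deals with trees, Section~\ref{sec:paths} proves the local inequality, and Section~\ref{sec:final} completes the proof of Theorem~\ref{main}.

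\section{Planar maps, quadrangulations and flips}\label{sec:flips}

A \emph{planar map} is a finite connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. Our maps are rooted in an oriented edge, or equivalently in a corner; the tail of the root edge is the \emph{origin} $\emptyset$. We write $\sM_n$ for the set of maps with $n$ edges, and $\sQ_n$ for the set of \emph{quadrangulations} with $n$ faces, that is, maps with $n$ faces all of degree four. An element of $\sQ_n$ is bipartite and has $2n$ edges and $n+2$ vertices. With $\Cat_n=\frac1{n+1}\binom{2n}{n}$, Tutte's formula \cite{Tut} gives
\begin{equation}\label{eq:count}
|\sQ_n|=\frac{2\cdot3^n\Cat_n}{n+2},\qquad\text{hence}\qquad|\sQ_n|\leq12\,|\sQ_{n-1}|\quad(n\geq2).
\end{equation}

We describe a face by listing the vertices of its corners in order; a vertex may appear more than once. An edge of a quadrangulation borders two distinct faces unless it is \emph{pendant}, meaning that it has an endpoint $v$ of degree one. Its face is then called \emph{degenerate}, and has contour $v,x,w,x$.

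\begin{df}
A \emph{flip} is a triple $(q,e,s)$, where $q\in\sQ_n$, $e$ is an edge of $q$ other than the root edge, and $s\in\{+,-\}$. Its result $q^{e,s}$ is defined as follows.
\begin{itemize}
\item If $e$ is not pendant, erasing it leaves a hexagonal face. This hexagon has three \emph{diagonals}, each joining two opposite corners, and $e$ is one of them. We replace $e$ by the next diagonal, clockwise if $s=+$ and counterclockwise if $s=-$.
\item If $e=vx$ is pendant, with $\deg v=1$ and face $v,x,w,x$, then for both values of $s$ we replace $e$ by an edge $vw$ drawn in that face.
\end{itemize}
\end{df}

The chain $\FF^n$ picks one of the $2n-1$ non-root edges $e$ of the current state $q$ uniformly, and moves to $q^{e,+}$, $q^{e,-}$ or $q$ with probability $1/3$ each. Since $(q,e,s)\mapsto(q^{e,s},e,-s)$ is an involution, the chain is reversible with respect to the uniform measure $\pi_n$ on $\sQ_n$. Its Dirichlet form and spectral gap are
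\begin{equation}\label{eq:dirichlet}
\EE(f)=\frac{1}{6(2n-1)|\sQ_n|}\sum_{(q,e,s)}\big(f(q^{e,s})-f(q)\big)^2,\qquad\nu_n=\min_{f\text{ non-constant}}\frac{\EE(f)}{\Var_{\pi_n}f}.
\end{equation}

\section{Edge rotations as edge flips}\label{sec:rotations}

Let $c$ be a non-root corner of $m\in\sM_n$. Let $c_-$ and $c_+$ be the corners before and after $c$ in the clockwise contour of its face, and let $e_-$ and $e_+$ be the edges joining them to $c$. Draw an edge $e_=$ from $c_-$ to $c_+$ that cuts off a triangle containing $c$, with sides $e_-,e_+,e_=$. If the face has degree one, let $e_=$ instead join $c$ to a new vertex inside the face. For $s\in\{=,+,-\}$, the map $m^{c,s}$ is obtained by erasing $e_s$, along with any vertex left isolated; thus $m^{c,=}=m$. If $e_=$ splits the root corner, the root stays in the part outside the triangle, and if the erasure enlarges the root corner, the enlarged corner is the root. The chain $\R^n$ moves from $m$ to $m^{c,s}$, with $c$ and $s$ uniform and independent.

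Tutte's bijection $\Phi:\sM_n\to\sQ_n$ \cite{Tut} places a \emph{face vertex} in each face of $m$, joins it to all corners of that face, and erases the edges of $m$. The corners of $m$ thus correspond to the edges of $q=\Phi(m)$, and the root corner gives the root edge, oriented towards its face vertex. The vertices of $m$, which we call \emph{real}, are those at even distance from the origin of $q$. One recovers $m$ by joining the two real corners in each face of $q$.

\begin{proposition}\label{prop:iso}
Let $q=\Phi(m)$, and let $e$ be the edge of $q$ corresponding to a non-root corner $c$ of $m$. Then $\Phi(m^{c,+})$ and $\Phi(m^{c,-})$ are $q^{e,+}$ and $q^{e,-}$, in some order. In particular, $\Phi$ is an isomorphism between $\R^n$ and $\FF^n$.
\end{proposition}

\begin{proof}
If $e$ is not pendant, flipping it does not change which vertices are real. The chords joining the three real corners of its hexagon are $e_-,e_+,e_=$. Each diagonal crosses exactly one of these chords, and the other two are the map edges of the two faces that it creates. Since $e$ crosses $e_=$, the two flips of $e$ amount to adding $e_=$ and erasing $e_+$ or $e_-$.

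Suppose that $e$ is pendant. If its endpoint of degree one is a face vertex, then $c$ lies in a face of $m$ of degree one. The flip makes this endpoint real, and so replaces the loop $e_-=e_+$ by a pendant edge $e_=$. If the endpoint is real, the flip replaces the pendant edge $e_-=e_+$ of $m$ by a loop $e_=$. These are again the two rotations at $c$.

In all cases the root edge of $q$ stays in place and does not enter the triangle, so the roots agree as well.
\end{proof}

\section{Growing trees and collapsing faces}\label{sec:growth}

To \emph{close} a face of degree two is to identify its two sides.

\begin{df}
Let $n\geq2$, and let a face of $q\in\sQ_n$ have contour $v,x,w,y$ with $v\neq w$. To \emph{collapse} the face along $vw$, draw a chord between its corners at $v$ and $w$, contract the chord, and close the two resulting faces of degree two. This gives an element of $\sQ_{n-1}$, rooted in the image of the root edge. For $r\in\sQ_{n-1}$, we denote by $U(r)$ the set of all $q\in\sQ_n$ from which $r$ can be obtained by a collapse.
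\end{df}

A face can be collapsed in at most two ways. When $\deg v=1$, the collapse amounts to erasing $v$ with its edge and closing the face of degree two that remains.

A \emph{labelled tree} is a rooted plane tree with integer labels $\ell$ on its vertices, differing by at most one along each edge. Labels are taken up to a common shift, so the set $\LT_k$ of labelled trees with $k$ edges has size $3^k\Cat_k$. A \emph{leaf} is a non-root vertex of degree one. Given plane trees $A$ and $B$, let $[A,B]$ be the tree obtained by attaching the root of $A$ to the root of $B$ as a new first child. Every plane tree with at least one edge has this form for a unique pair $(A,B)$.

\begin{lemma}\label{lem:growth}
For every $n$ there is a random sequence $(T_k)_{k=0}^n$ such that $T_k$ is uniform on $\LT_k$, and $T_{k-1}$ is obtained from $T_k$ by erasing a leaf.
\end{lemma}

\begin{proof}
It is enough to treat unlabelled trees: we can then give the edges of $T_n$ independent uniform label increments, and let the smaller trees inherit them.

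We define recursively a random rule for erasing a leaf from a tree with $k\geq1$ edges. For $k=1$ there is no choice. For $k\geq2$, write the tree as $[A,B]$, where $A$ has $a$ edges and $B$ has $b=k-1-a$. Apply the rule to $A$ with probability
$$\theta(a,b)=\frac{a(a+1)(a+3b+2)}{(k-1)k(k+1)},$$
and to $B$ with probability $\theta(b,a)$. This makes sense because $\theta(0,b)=0$ and the two numerators add up to $(a+b)(a+b+1)(a+b+2)$.

Let $P(t,t')$ be the probability that the rule turns $t$ into $t'$. The rule preserves uniformity provided that, for every $t'$ with $k-1$ edges,
$$\sum_tP(t,t')=\frac{\Cat_k}{\Cat_{k-1}}=\frac{2(2k-1)}{k+1}.$$
This is clear for $k=1$. For $k\geq2$, write $t'=[A,B]$, with sizes $a$ and $b$ now adding up to $k-2$. The erased leaf belonged to one of the two parts, so by induction the sum equals
\begin{multline*}
\theta(a+1,b)\frac{2(2a+1)}{a+2}+\theta(b+1,a)\frac{2(2b+1)}{b+2}\\
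=2\,\frac{(a+1)(2a+1)(a+3b+3)+(b+1)(2b+1)(b+3a+3)}{(k-1)k(k+1)}.
\end{multline*}
With $j=a+b$, the last numerator is $2j^3+9j^2+13j+6=(k-1)k(2k-1)$, as required.
\end{proof}

We now recall the Cori--Vauquelin--Schaeffer construction \cite{CV,Sch}, in the form given in \cite[Section~5]{LGM}. Let $t\in\LT_k$ with $k\geq1$, let $\epsilon\in\{\pm1\}$, and add a vertex $\delta$ in the face of $t$. The \emph{successor} $\sigma(c)$ of a corner $c$ is the next corner in the cyclic contour of $t$ with label $\ell(c)-1$, or $\delta$ if there is none. Draw an arc from each corner to its successor, following the contour and without crossings, and erase the edges of $t$. Take as root the arc issued from the root corner of $t$, reversed if $\epsilon=-1$. The result is a quadrangulation $\phi(t,\epsilon)$, and $(t,\epsilon)\mapsto(\phi(t,\epsilon),\delta)$ is a bijection from $\LT_k\times\{\pm1\}$ to the set of elements of $\sQ_k$ with a distinguished vertex. As these all have $k+2$ vertices,
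\begin{equation}\label{eq:uniform}
\phi\text{ maps the uniform measure on }\LT_k\times\{\pm1\}\text{ to }\pi_k.
\end{equation}

\begin{lemma}\label{lem:leaf}
Let $n\geq2$, let $v$ be a vertex of degree one in $t\in\LT_n$, with neighbour $u$, and let $t'$ be obtained by erasing $v$.
\begin{itemize}
\item[(a)] If $v$ is a leaf, then $\phi(t,\epsilon)\in U(\phi(t',\epsilon))$.
\item[(b)] If $v$ is the root vertex and $j=\ell(v)-\ell(u)\in\{0,1\}$, then $\phi(t,\epsilon)\in U(\phi(t',(-1)^j\epsilon))$, where $t'$ is rooted in the corner to which $v$ was attached.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_-,c,c_+$ be the consecutive corners at $u,v,u$, which merge into a corner $c'$ of $t'$. We exhibit a collapse that turns the arcs of $t$ into the arcs of $t'$, with the arcs from $c_-$ and $c_+$ both becoming the arc from $c'$.

Suppose that $\ell(v)\geq\ell(u)$. A corner that is a successor comes immediately after a corner with a larger label, so no arc ends at $c$. We have $\sigma(c_-)=\sigma(c_+)$, and the arcs from $c_-$ and $c_+$ enclose only $v$ and its arc. Collapsing this degenerate face erases $v$ and identifies these two arcs. No other successor is affected by the removal of $v$.

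Suppose that $\ell(v)=\ell(u)-1$ and that $d=\sigma(c_+)$ is not $c$. Then $d$ is a corner of a vertex $w\neq v$, and we have $\sigma(c_-)=c$ and $\sigma(c)=\sigma(d)$. The arcs from $c_-,c,d,c_+$ bound a face. Collapsing it along $vw$ identifies the arcs from $c_-$ and $c_+$, identifies those from $c$ and $d$, and redirects to $d$ the other arcs ending at $c$. This gives the arcs of $t'$, since the corners with successor $c$ in $t$ have successor $d$ in $t'$.

Suppose finally that $\ell(v)=\ell(u)-1$ and $\sigma(c_+)=c$. Then $v$ is the only vertex of minimal label, and the arcs from $c_-$ and $c_+$ enclose only $\delta$ and the arc from $c$. Collapsing this degenerate face erases $\delta$ and identifies the two arcs. What remains is the construction for $t'$, with $v$ in the role of $\delta$.

In (a) the root corner is not $c$, so the root edge is carried to the root edge. In (b) we are in the first case, and the root edge is the arc from $c$, which the collapse identifies with the arc from $c'$. If $j=0$, the arc from $c$ ends at $\sigma(c_+)$ and the directions agree. If $j=1$, it ends at $c_+$ and the directions are opposite.
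\end{proof}

\section{Local flip paths}\label{sec:paths}

Let $n\geq2$ and $r\in\sQ_{n-1}$. We say that a flip $(q,e,s)$ \emph{belongs to} $r$ if $e$ borders a face of $q$ that can be collapsed to give $r$. An edge borders at most two faces, so \emph{a flip belongs to at most four quadrangulations $r$}. Two elements of $U(r)$ are \emph{adjacent} if a flip belonging to $r$ turns one into the other.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.2]
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw[red,very thick] (180:1)--(0:1);
\draw[blue,very thick,dashed] (120:1)--(300:1);
\draw[thick,dotted] (180:1)--(300:1);
\foreach \a/\l in {180/v,120/x',60/z,0/x,300/w,240/y}{\fill (\a:1) circle (1.8pt); \node at (\a:1.27) {$\l$};}
\node at (0.45,0.17) {$e$};
\begin{scope}[xshift=4.5cm]
\draw (0,-1)--(-1.3,0.2)--(0,1.1)--(1.3,0.2)--cycle;
\draw (0,-1)--(0,-0.45);
\draw[red,very thick] (0,-1) .. controls (0.6,-0.1) and (0,0.5) .. (-1.3,0.2);
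\draw[blue,very thick,dashed] (0,-1) .. controls (-0.6,-0.1) and (0,0.5) .. (1.3,0.2);
\foreach \p in {(0,-1),(-1.3,0.2),(0,1.1),(1.3,0.2),(0,-0.45)}{\fill \p circle (1.8pt);}
\node at (0,-1.25) {$x$};
\node at (0,-0.23) {$v$};
\node at (-0.85,-0.55) {$a$};
\node at (0.85,-0.55) {$b$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:moves}Left: a flip that lowers the degree of $v$ and preserves the collapse along the dotted chord. Right: a flip that moves a degenerate face from the edge $a$ to the edge $b$.}
\end{figure}

\begin{lemma}\label{lem:diameter}
The set $U(r)$ is non-empty, and any two of its elements are joined by a path of at most $8n$ steps between adjacent elements.
\end{lemma}

\begin{proof}
Let $\bar r$ be obtained from $r$ by cutting the root edge open into a distinguished face of degree two; it has $2n-1$ edges. Given an edge $a$ of $\bar r$ and an endpoint $x$ of $a$, double $a$, attach a pendant edge at $x$ between the two copies, and close the distinguished face again. Call the result $r(a,x)$. It lies in $U(r)$, and its new pendant edge is not the root. We first bring any element of $U(r)$ to this form, and then connect the $r(a,x)$ to each other.

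\emph{Making the face degenerate.} Suppose that $q$ gives $r$ when the face $v,x,w,y$ is collapsed along $vw$. The vertices $v$ and $w$ are distinct and lie in the same class of the bipartition, so at most one of them is an endpoint of the root edge. We may assume that $v$ is not.

Suppose that $\deg v\geq2$, and let $e$ be the side $vx$ of the face. It is not the root edge. Nor is it pendant, because $\deg x=1$ would force $w=v$. Erasing $e$ leaves a hexagon $v,x',z,x,w,y$, and we flip $e$ to the diagonal $x'w$ (Figure~\ref{fig:moves}, left). This lowers the degree of $v$ by one and creates a face $v,x',w,y$. Collapsing the new face along $vw$ still gives $r$. Indeed, both before and after the flip, the collapse can be performed by erasing the diagonal, contracting the chord $vw$ that cuts off the corner at $y$, and closing the face of degree two that contains this corner.

After fewer than $2n$ such flips, all belonging to $r$, the vertex $v$ has degree one and its edge is not the root. The quadrangulation is then of the form $r(a,x)$.

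\emph{Moving the degenerate face.} If $a$ has endpoints $x$ and $w$, flipping the new pendant edge turns $r(a,x)$ into $r(a,w)$. Next, let $a$ and $b$ be the edges bounding a corner at $x$ in a quadrangular face of $\bar r$. Attaching a pendant edge in that corner turns the face into a hexagon. One of its diagonals gives $r(a,x)$ and another gives $r(b,x)$ (Figure~\ref{fig:moves}, right), so these differ by the flip of a non-root edge. In both moves the flipped edge borders the degenerate face, so the flip belongs to $r$.

The distinguished face has at most one corner at each vertex $x$. Hence the second move connects all pairs $(a,x)$ with the same $x$. Since $\bar r$ is connected, the two moves together connect all $4n-2$ pairs $(a,x)$, and any two are joined in fewer than $4n$ steps. In total we have used fewer than $2n+4n+2n$ steps.
\end{proof}

Given $f:\sQ_n\to\mathbb R$, define its oscillation above $r\in\sQ_{n-1}$ by
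$$\omega_f(r)=\max_{U(r)}f-\min_{U(r)}f.$$

\begin{proposition}\label{prop:osc}
For all $n\geq2$ and $f:\sQ_n\to\mathbb R$, we have $\pi_{n-1}(\omega_f^2)\leq4608\,n^2\,\EE(f)$.
\end{proposition}

\begin{proof}
Join a maximum and a minimum of $f$ on $U(r)$ by a shortest path. It uses no flip twice, so Lemma~\ref{lem:diameter} and the Cauchy--Schwarz inequality give
$$\omega_f(r)^2\leq8n\sum_{(q,e,s)\text{ belonging to }r}\big(f(q^{e,s})-f(q)\big)^2.$$
When we sum over $r$, each flip is counted at most four times. By \eqref{eq:dirichlet},
$$\sum_r\omega_f(r)^2\leq8n\cdot4\cdot6(2n-1)\,|\sQ_n|\,\EE(f),$$
and we conclude by \eqref{eq:count}.
\end{proof}

\section{The final bounds}\label{sec:final}

For the upper bound we need the following result of Chassaing and Schaeffer \cite{ChS}; see also Le Gall \cite{LG}. Let $\mathbf e$ be a normalised Brownian excursion. Conditionally on $\mathbf e$, let $(Z_t)_{t\in[0,1]}$ be the continuous centred Gaussian process with covariance $\operatorname{Cov}(Z_s,Z_t)=\min_{[s,t]}\mathbf e$ for $s\leq t$. We write $\dgr$ for the graph distance.

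\begin{theorem*}[Chassaing, Schaeffer]
Let $q$ have law $\pi_n$, and let $g:[0,\infty)\to\mathbb R$ be bounded and continuous. As $n\to\infty$,
$$\frac1n\sum_{v\in V(q)}g\big(n^{-1/4}\dgr(\emptyset,v)\big)\longrightarrow\int_0^1g\big((8/9)^{1/4}(Z_t-\min Z)\big)\,dt\qquad\text{in law}.$$
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop:iso} shows that the two chains have the same spectral gap and the same mixing time.

\medskip\noindent\emph{The lower bound.} The two elements of $\sQ_1$ differ by a flip, so $\nu_1>0$. Let $n\geq2$. Take two sequences $(L_k)_{k=0}^n$ and $(R_k)_{k=0}^n$ as in Lemma~\ref{lem:growth} and two uniform signs $\epsilon,\epsilon'$, all four independent. Set $\chi=0$ if $\epsilon=\epsilon'$ and $\chi=-1$ otherwise. For labelled trees $A$ and $B$, we label $[A,B]$ so that the label of the root of $A$ is that of the root of $B$ plus $\chi$. Define elements of $\sQ_n$ and of $\sQ_{n-1}$ by
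\begin{align*}
q_0&=\phi(R_n,\epsilon),&q_i&=\phi([L_{i-1},R_{n-i}],\epsilon)\quad(1\leq i\leq n),&q_{n+1}&=\phi(L_n,\epsilon'),\\
r_0&=\phi(R_{n-1},\epsilon),&r_i&=\phi([L_{i-1},R_{n-i-1}],\epsilon)\quad(1\leq i<n),&r_n&=\phi(L_{n-1},\epsilon').
\end{align*}
We claim that
\begin{equation}\label{eq:link}
q_i,\,q_{i+1}\in U(r_i)\qquad\text{for }0\leq i\leq n.
\end{equation}
With one exception, each of these inclusions comes from erasing a leaf, and follows from Lemma~\ref{lem:leaf}(a). (For $q_1\in U(r_0)$, the leaf is the single vertex of $L_0$.) The exception is $q_n\in U(r_n)$, where we erase the root vertex of $[L_{n-1},R_0]$. Here Lemma~\ref{lem:leaf}(b) applies with $j=-\chi$, and $(-1)^j\epsilon=\epsilon'$ by the choice of $\chi$.

Let $f:\sQ_n\to\mathbb R$. By \eqref{eq:uniform}, $q_0$ and $q_{n+1}$ are independent with law $\pi_n$. Hence \eqref{eq:link} and the Cauchy--Schwarz inequality give
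\begin{equation}\label{eq:telescope}
2\Var_{\pi_n}f=\E\big[(f(q_{n+1})-f(q_0))^2\big]\leq(n+1)\sum_{i=0}^n\E\big[\omega_f(r_i)^2\big].
\end{equation}
The terms $i=0$ and $i=n$ are both equal to $\pi_{n-1}(\omega_f^2)$. For $1\leq i<n$, the pair $([L_{i-1},R_{n-i-1}],\epsilon)$ is uniform on the set $S_i\subset\LT_{n-1}\times\{\pm1\}$ of pairs whose tree has label increment $0$ or $-1$ on the edge from the root to its first child, and $i-1$ edges in the subtree of that child. The sets $S_i$ are disjoint. Since $\Cat_k$ is of order $4^k(k+1)^{-3/2}$, there is an absolute constant $K$ such that
$$\frac{|\LT_{n-1}\times\{\pm1\}|}{|S_i|}=\frac{3\Cat_{n-1}}{2\Cat_{i-1}\Cat_{n-i-1}}\leq Kn^{3/2}.$$
By disjointness and \eqref{eq:uniform}, the terms with $1\leq i<n$ therefore add up to at most $Kn^{3/2}\pi_{n-1}(\omega_f^2)$. Inserting this and Proposition~\ref{prop:osc} into \eqref{eq:telescope}, we obtain
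$$2\Var_{\pi_n}f\leq(n+1)\,(2+Kn^{3/2})\cdot4608\,n^2\,\EE(f),$$
so $\nu_n\geq C_2n^{-9/2}$. In particular, the chains are irreducible.

\medskip\noindent\emph{The upper bound.} We test \eqref{eq:dirichlet} on the function
$$h(q)=\sum_{v\in V(q)}\min\big(\dgr(\emptyset,v),\,n^{1/4}\big).$$
Given $q$, choose a geodesic from $\emptyset$ to each vertex at distance less than $n^{1/4}$, and let $N_e$ be the number of chosen geodesics that use the edge $e$. Flipping $e$ can increase the term of a vertex only if its chosen geodesic uses $e$. The increase is at most $2$: a non-pendant edge can be bypassed along three sides of its hexagon, and the flip of a pendant edge changes only the distance to its endpoint of degree one, by $1$. Thus $h(q^{e,s})-h(q)\leq2N_e$. Moreover,
$$\sum_eN_e^2\leq(n+2)\sum_eN_e\leq(n+2)^2n^{1/4}.$$
By reversibility, the flips that increase $h$ contribute half of the sum in \eqref{eq:dirichlet}, so
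$$\EE(h)\leq\frac{8(n+2)^2n^{1/4}}{3(2n-1)}=O(n^{5/4}).$$

On the other hand, the theorem above with $g(x)=\min(x,1)$ shows that the uniformly bounded variables $n^{-5/4}h$ converge in law to
$$W=\int_0^1\min\big((8/9)^{1/4}(Z_t-\min Z),\,1\big)\,dt.$$
Almost surely $W>0$, since $Z$ is continuous and not constant. Also $W\leq2\|Z\|_\infty$, which is arbitrarily small with positive probability, because a centred Gaussian measure on $C([0,1])$ has $0$ in its support. Hence $\Var W>0$, and $\Var_{\pi_n}h\sim n^{5/2}\Var W$. This gives $\nu_n=O(n^{-5/4})$, and we enlarge $C_1$ to cover small $n$.

\medskip\noindent\emph{The mixing time.} The chain stays in place with probability at least $1/3$, so its eigenvalues are at least $-1/3$ and its absolute spectral gap $\gamma$ is at least $\min(\nu_n,2/3)$. The standard bound $t_{\mathrm{mix}}\leq\lceil\gamma^{-1}\log(4|\sQ_n|)\rceil$ \cite[Chapter~12]{LP}, together with $|\sQ_n|\leq12^n$, yields $t_{\mathrm{mix}}=O(n^{11/2})$.
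\end{proof}

The chain of \cite{CS20}, in which the root edge may also be flipped, has Dirichlet form at least $\frac{2n-1}{2n}\EE$. Its spectral gap is therefore also at least of order $n^{-9/2}$.

\end{document}
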